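\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Sp}{\mathrm{Sp}}
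\newcommand{\Catp}{\mathrm{Cat}_\infty^{\mathrm{perf}}}
\newcommand{\modi}{\mathrm{mod}_\infty}
\newcommand{\Evc}{E_{\mathrm{vc}}}
\newcommand{\HF}{\mathrm{H}\mathfrak{F}}
\newcommand{\LHF}{\mathrm{LH}\mathfrak{F}}
\newcommand{\FJ}{\mathcal{FJ}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Assembly and permutation resolutions without retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p$ and let $G$ belong to Kropholler's class $\LHF$. Assume that the Weyl groups of the non-trivial elementary abelian $p$-subgroups of $G$ satisfy the Farrell--Jones conjecture. We prove that every $kG$-module of type $FP_\infty$ has a finite resolution by finitely generated $\natural$-permutation modules with finite isotropy, with no passage to a retract. This answers a question of G\'omez and Pol for hyperbolic, $\mathrm{CAT}(0)$, solvable, arithmetic and mapping class groups. We also extend their theorem on retracts to all $\LHF$-groups and all regular rings. Finally, we show that a positive answer for all groups would imply $NK_1(k\Gamma)=0$ for every group $\Gamma$ of finite cohomological dimension.
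\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0cm}
\setlength{\parskip}{0.8ex}

\section{Introduction}

Fix a discrete group $G$ and a commutative ring $k$. A \emph{finite permutation module} is a finite direct sum of $kG$-modules $k(G/H)$ with $H$ finite, and a \emph{finite $\natural$-permutation module} is a direct summand of one. When $G$ is finite and $k$ is a field of characteristic $p$, the latter are the $p$-permutation modules, and Balmer and Gallauer \cite{BG} proved that they give finite resolutions of all finitely generated modules.

For infinite groups the natural candidates for such resolutions are the modules of type $FP_\infty$, those with a resolution by finitely generated projectives. G\'omez and Pol \cite[Theorem A]{GP} proved that each of them is a \emph{retract} of a module with a finite resolution by finite $\natural$-permutation modules, provided that $G$ has a finite-dimensional model for $\underline{E}G$ and $k$ is Noetherian of finite global dimension. They ask whether, over a field of positive characteristic, the module itself has such a resolution \cite[Question 8.7]{GP}.

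Our main result gives a positive answer under a hypothesis on the Weyl groups $W_G(H)=N_G(H)/H$. It applies in Kropholler's class $\LHF$, which strictly contains the groups with a finite-dimensional model for $\underline{E}G$. It is proved as Theorem~\ref{thm-main}.

\begin{thmx}\label{thmx-main}
Let $k$ be a field of characteristic $p>0$ and let $G\in\LHF$. Assume that $W_G(E)$ is a Farrell--Jones group for every non-trivial finite elementary abelian $p$-subgroup $E$. Then every $kG$-module of type $FP_\infty$ has a finite resolution by finite $\natural$-permutation modules.

In particular, this holds if $G$ is a subgroup of a hyperbolic group, a $\mathrm{CAT}(0)$ group, a virtually solvable group, a mapping class group, or $\mathrm{GL}_n$ of a global field.
\end{thmx}

With no Farrell--Jones hypothesis we obtain the following, which is Theorem~\ref{thm-retract}. Compared with \cite[Theorem A]{GP}, it allows more groups and more rings, it names the complement, and it uses permutation modules in place of their summands.

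\begin{thmx}\label{thmx-retract}
Let $k$ be a regular ring and let $G\in\LHF$. Let $M$ be a $kG$-module of type $FP_\infty$, and let $\Omega M$ be the kernel of a surjection onto $M$ from a finitely generated free module. Then $M\oplus\Omega M$ has a finite resolution by finite permutation modules.
\end{thmx}

\subsection{Methodology}
Let $\cT(G)$ be the thick subcategory of $\D(kG)$ generated by the modules induced from finitely generated modules over finite subgroups. For $G\in\LHF$ it contains all modules of type $FP_\infty$. The complexes with suitable permutation resolutions form a dense subcategory of $\cT(G)$, so by a theorem of Thomason membership in it is decided in $K_0(\cT(G))$. Theorem~\ref{thmx-retract} follows from this alone. For Theorem~\ref{thmx-main} we need generators of $K_0(\cT(G))$. The lack of such $K$-theoretic information is the difficulty pointed out in \cite[Remark 8.8]{GP}.

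\subsection{Assembly}
The Farrell--Jones conjecture concerns categories of the form $\colim_{BG}\cC$, and $\cT(G)$ is not given in this form. We filter $\cT(G)$ by the order of the subgroups from which one induces. Each layer turns out to be a sum of such colimits, taken over Weyl groups. The coefficient categories are Verdier quotients of bounded derived categories, so we need the conjecture with coefficients in stable $\infty$-categories, as established by Bunke, Kasprowski and Winges \cite{BKW}. This reduces the problem to virtually cyclic groups, whose group algebras are Noetherian. One outcome is an induction theorem, proved in Theorem~\ref{thm-induction}.

\begin{thmx}\label{thmx-induction}
Let $k$ be Noetherian and let $G\in\LHF$. Assume that $W_G(H)$ is a Farrell--Jones group for every finite subgroup $H$. Then the Grothendieck group of $kG$-modules of type $FP_\infty$ is generated by the modules induced from finitely generated modules over finite subgroups.
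\end{thmx}

\subsection{Nil groups}
We do not settle the question of G\'omez and Pol for all groups. By Theorem~\ref{thmx-main}, a counterexample would disprove the Farrell--Jones conjecture with coefficients. In the other direction, a positive answer would prove a case of that conjecture. The following is Corollary~\ref{cor-nil}, and Theorem~\ref{thm-nil} refines it to an equivalence.

\begin{thmx}\label{thmx-nil}
Let $k$ be a field of characteristic $p>0$ and let $\Gamma$ be a group of finite cohomological dimension. If the conclusion of Theorem~\ref{thmx-main} holds for $\Gamma\times C_{p^n}$ for all $n$, then $NK_1(k\Gamma)=0$.
\end{thmx}

\subsection{Relation to other work}
Resolutions that are free in low degrees come from Balmer--Benson \cite{BB}, and their combination with Thomason's theorem comes from \cite{BG}. Section~\ref{sec-dense} carries these ideas over to infinite groups. Section~\ref{sec-induced} uses Kropholler's method of finitary cohomological functors \cite{Kro}. Closely related statements on compact objects in stable module categories are due to Kendall \cite{Ken24,Ken25}; see also \cite{DG} and \cite[Section 4]{GP}. Thus Theorem~\ref{thmx-retract} is obtained by combining known techniques, and the main new step is Section~\ref{sec-assembly}.

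The filtration used there is modelled on isotropy separation in equivariant homotopy theory. For virtually polycyclic groups Theorem~\ref{thmx-induction} is Moody's induction theorem \cite{Moo}, whose virtually cyclic case we use. Induction theorems for projective modules were derived from the Farrell--Jones conjecture in \cite{BLR}.

\subsection{Outline of the document}
Section~\ref{sec-groups} introduces the classes of groups. Section~\ref{sec-induced} identifies $\cT(G)$, and Section~\ref{sec-dense} proves Theorem~\ref{thmx-retract}. Section~\ref{sec-assembly} studies the filtration. Theorems~\ref{thmx-main} and~\ref{thmx-induction} are proved in Section~\ref{sec-res}, and Theorem~\ref{thmx-nil} in Section~\ref{sec-nil}.

\subsection{Conventions}
\begin{enumerate}
\item The ring $k$ is commutative and Noetherian. It is \emph{regular} if its localizations at primes have finite global dimension. Its Krull dimension may be infinite.
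\item Complexes are graded homologically, and $\D(R)$ is the derived $\infty$-category of a ring $R$. For Noetherian $R$, the subcategory $\D^b(R)$ consists of the complexes with finitely generated total homology. We write $\hom$ for mapping spectra.
\item $\Catp$ is the $\infty$-category of small idempotent complete stable $\infty$-categories, and $K\colon\Catp\to\Sp$ is non-connective $K$-theory. It preserves filtered colimits and coproducts, and it takes idempotent completed Verdier sequences to cofiber sequences \cite{BGT}.
\end{enumerate}

\section{Recollection on infinite groups}\label{sec-groups}

In this section we recall the two classes of groups in our statements, and we check the hypothesis on Weyl groups in examples.

\begin{Rec}
Following \cite{Kro}, let $\HF$ be the smallest class of groups that contains the finite groups and contains $G$ whenever there is a finite-dimensional contractible $G$-CW-complex with isotropy in the class. A group is in $\LHF$ if its finitely generated subgroups are in $\HF$. Both classes are closed under subgroups and under products with finite groups. The class $\LHF$ contains all groups with a finite-dimensional model for $\underline{E}G$, all virtually solvable groups and all linear groups. For example, $\Z\wr\Z$ is in $\LHF$ and has no such model.
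\end{Rec}

\begin{Rec}
We view $G$-spaces as presheaves on the orbit category $\Orb_G$. A functor $F\colon\Orb_G\to\Sp$ has a unique colimit-preserving extension $H^G(-;F)$ to $G$-spaces. Let $\Evc G$ be the $G$-space whose $L$-fixed points are contractible if $L$ is virtually cyclic and empty otherwise. The projection to a point induces the \emph{assembly map}
\[
\colim_{G/V,\ V\text{ virtually cyclic}}F(G/V)\simeq H^G(\Evc G;F)\longrightarrow F(G/G).
\]
We say that $F$ \emph{satisfies assembly} if this map is an equivalence. Such functors are closed under colimits and extensions.
\end{Rec}

\begin{Def}\label{def-FJ}
A group $W$ is a \emph{Farrell--Jones group} if, for every $\cC\colon BW\to\Catp$, the functor $W/L\mapsto K(\colim_{BL}\cC)$ satisfies assembly.
\end{Def}

\begin{Rec}
By \cite[Theorem 1.7]{BKW}, there is a class $\FJ$ of Farrell--Jones groups that is closed under subgroups, overgroups of finite index and filtered colimits, and that contains:
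\begin{itemize}
\item hyperbolic groups and virtually solvable groups;
\item $\mathrm{CAT}(0)$ groups, meaning groups that act properly, cocompactly and isometrically on a finite-dimensional $\mathrm{CAT}(0)$ space;
\item $\mathrm{GL}_n(\mathbb Q)$ and $\mathrm{GL}_n(\mathbb F_q(t))$;
\item mapping class groups of closed orientable surfaces with finitely many punctures.
\end{itemize}
In \cite{BKW} the colimits are formed in left-exact $\infty$-categories. This makes no difference, because stabilization and idempotent completion are left adjoints and do not change $K$-theory.
\end{Rec}

\begin{Lem}\label{lem-weyl}
Suppose that each finitely generated subgroup of $G$ embeds in a group that is hyperbolic, $\mathrm{CAT}(0)$, virtually solvable, or a residually finite or virtually torsion-free member of $\FJ$. Then $W_G(H)\in\FJ$ for every finite subgroup $H$.
\end{Lem}

\begin{proof}
The group $W_G(H)$ is the directed union of the $W_L(H)$ with $L\supseteq H$ finitely generated, and an embedding of groups induces an embedding of Weyl groups. So we may assume that $G$ itself is of one of the listed types. Put $N=N_G(H)$ and $W=N/H$.

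If $G$ is hyperbolic, the centralizer of $H$ is quasiconvex and hence hyperbolic \cite[Chapter III.$\Gamma$]{BH}. It is quasi-isometric to $W$, so $W$ is hyperbolic. If $G$ is virtually solvable, so is $W$.

Let $G$ be a $\mathrm{CAT}(0)$ group acting on $X$, and write $X=GC$ with $C$ compact. The set $X^H$ is non-empty, closed and convex, and $W$ acts properly on it. If $gC$ meets $X^H$, then $g^{-1}Hg$ lies in the finite set $\{\gamma\mid\gamma C\cap C\neq\emptyset\}$. Such $g$ therefore fill finitely many cosets $Ng$. Hence $W$ acts cocompactly on $X^H$ and is a $\mathrm{CAT}(0)$ group.

In the remaining cases $N$ has a subgroup of finite index that meets $H$ trivially. This subgroup is in $\FJ$ and embeds with finite index in $W$.
\end{proof}

\begin{Exa}\label{ex-groups}
Lemma~\ref{lem-weyl} applies to all the groups listed in Theorem~\ref{thmx-main}. Indeed, mapping class groups are virtually torsion-free, finitely generated linear groups are residually finite, and $\mathrm{GL}_n$ of a global field embeds in some $\mathrm{GL}_m(\mathbb Q)$ or $\mathrm{GL}_m(\mathbb F_q(t))$. All these groups are in $\LHF$, since hyperbolic, $\mathrm{CAT}(0)$ and mapping class groups have finite-dimensional models for $\underline{E}G$; see \cite{Luc,Ont}.
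\end{Exa}

\section{Modules induced from finite subgroups}\label{sec-induced}

The goal of this section is to show that, for $\LHF$-groups, modules of type $FP_\infty$ are finitely built from finite subgroups.

\begin{Def}
Let $\cT(G)\subseteq\D(kG)$ be the thick subcategory generated by the modules $\ind_H^GN$, where $H$ is finite and $N$ is a finitely generated $kH$-module.
\end{Def}

\begin{Rec}\label{rec-pc}
Let $\modi(kG)$ be the exact category of modules of type $FP_\infty$. Its bounded derived category $\D^b(\modi(kG))$ is the thick subcategory of $\D(kG)$ of bounded pseudo-coherent complexes. These are the complexes with bounded homology that can be represented by finitely generated projectives, vanishing in all low enough degrees. It contains $\cT(G)$, because $kH$ is Noetherian for finite $H$.

For such a complex $X$, the functor $\Hom_{\D(kG)}(X,\Sigma^j-)$ commutes with filtered colimits of modules and with direct sums of uniformly bounded complexes. Indeed, only finitely many terms of $X$ enter its computation.
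\end{Rec}

\begin{Thm}\label{thm-generation}
If $G\in\LHF$, then $\cT(G)=\D^b(\modi(kG))$.
\end{Thm}

\begin{proof}
Let $M$ be of type $FP_\infty$. We must show that $M\in\cT(G)$. For a $kG$-module $N$ and $j\in\Z$, put
\[
F^j(N)=\Hom_{\D(kG)/\cT(G)}(M,\Sigma^jN)=\colim_{M'\to M}\Hom_{\D(kG)}(M',\Sigma^jN).
\]
The colimit runs over the maps with cone in $\cT(G)$. Each $M'$ is bounded and pseudo-coherent, so $F^j$ commutes with filtered colimits. Let $\mathscr Z$ be the class of modules on which all $F^j$ vanish. It is closed under direct sums and filtered colimits, and it has the two-out-of-three property for short exact sequences.

Call a subgroup $L\subseteq G$ \emph{good} if $\ind_L^GN\in\mathscr Z$ for every $kL$-module $N$. Finite subgroups are good: for finitely generated $N$ the induced module lies in $\cT(G)$, and every module is the directed union of its finitely generated submodules.

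Suppose that $X$ is a finite-dimensional contractible $L$-CW-complex with good isotropy groups $L_\sigma$. Then $C_*(X;\Z)\otimes_\Z N$ is a finite resolution of $N$ by direct sums of modules $\ind_{L_\sigma}^L\res^L_{L_\sigma}N$. Inducing it to $G$ shows that $L$ is good. By the definition of $\HF$, all $\HF$-subgroups of $G$ are good.

Finally, $M$ is the filtered colimit of the modules $\ind_L^G\res^G_LM$ with $L$ finitely generated, so $M\in\mathscr Z$. Thus the identity of $M$ is zero in $\D(kG)/\cT(G)$, and $M\in\cT(G)$.
\end{proof}

We record two special cases, both well known.

\begin{Cor}\label{cor-special}
\leavevmode
\begin{enumerate}
\item If $V$ is virtually cyclic, then $\cT(V)=\D^b(kV)$.
\item If $k$ is a field of characteristic $p$ and $\Gamma\in\LHF$ has no element of order $p$, then every $k\Gamma$-module of type $FP_\infty$ is a perfect complex.
\end{enumerate}
\end{Cor}

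\begin{proof}
In (a), the ring $kV$ is Noetherian and $V$ acts properly on a line or a point. In (b), the generators of $\cT(\Gamma)$ are projective by Maschke's theorem.
\end{proof}

\section{Dense subcategories of permutation complexes}\label{sec-dense}

We now turn the existence of resolutions into a question about $K_0$, following \cite[Section 2]{BG}.

\begin{Def}
Let $\cP(G)\subseteq\cT(G)$ consist of the objects that, for every $m$, are isomorphic to a bounded complex of finite permutation modules that is free in degrees $\leq m$. Define $\cQ(G)$ in the same way, with finite $\natural$-permutation modules and with ``projective'' in place of ``free''.
\end{Def}

Thus $\cP(G)\subseteq\cQ(G)$, and $\cQ(G)$ contains all perfect complexes. Induction from a subgroup preserves both $\cP$ and $\cQ$.

\begin{Rec}\label{rec-BG}
Let $H$ be finite. We use two theorems of Balmer and Gallauer.
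\begin{enumerate}
\item If $k$ is regular, then $\cP(H)$ is dense in $\D^b(kH)$: every object is a summand of an object of $\cP(H)$. See \cite[Theorem 1.4 and Remark 2.15]{BG}.
\item If $k$ is a field of characteristic $p$, then every finitely generated $kH$-module has a finite resolution by finite $\natural$-permutation modules. If $H$ is a $p$-group, these are permutation modules. See \cite[Theorem 1.1]{BG}.
\end{enumerate}
\end{Rec}

\begin{Lem}\label{lem-lift}
Let $P$ and $Q$ be bounded complexes of $kG$-modules. If $P_i$ is projective for $i\leq m$ and $Q_i=0$ for $i\geq m$, then homotopy classes of chain maps $P\to Q$ correspond bijectively to morphisms in $\D(kG)$.
\end{Lem}

\begin{proof}
Consider the triangle $\Sigma^{-1}P_{>m}\to P_{\leq m}\to P\to P_{>m}$ of brutal truncations. Its outer terms have no non-zero maps to $Q$, either in the homotopy category or in the derived category. So we may replace $P$ by $P_{\leq m}$, which is a bounded complex of projectives.
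\end{proof}

\begin{Prop}\label{prop-dense}
\leavevmode
\begin{enumerate}
\item $\cP(G)$ and $\cQ(G)$ are triangulated subcategories of $\cT(G)$.
\item A module in $\cP(G)$ has a finite resolution by finite permutation modules. A module in $\cQ(G)$ has one by finite $\natural$-permutation modules.
\item If $H$ is finite and all finitely generated $kH$-modules have resolutions of the first, respectively second, kind, then $\cP(H)$, respectively $\cQ(H)$, is all of $\D^b(kH)$.
\item Let $k$ be regular. An object of $\cT(G)$ lies in $\cP(G)$ if and only if its class lies in the image of $K_0(\cP(G))\to K_0(\cT(G))$. The same holds for $\cQ(G)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Closure under shifts is clear. Let $X\to Y$ be a morphism in $\cP(G)$ and fix $m$. Represent $Y$ by a complex $Q$ that is free in degrees $\leq m$. Choose $m'\geq m$ with $Q_i=0$ for $i\geq m'$, and represent $X$ by a complex $P$ that is free in degrees $\leq m'$. By Lemma~\ref{lem-lift} the morphism is given by a chain map $P\to Q$, and its mapping cone is free in degrees $\leq m$. The proof for $\cQ(G)$ is the same.

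(b) Represent the module by a complex $P$ as in the definition, with $m=0$. It is split exact in negative degrees, so $Z_0=\ker(P_0\to P_{-1})$ is finitely generated projective. Then $\cdots\to P_1\to Z_0$ is a resolution, which proves the second claim. In the free case, put $F=P_{-1}\oplus P_{-3}\oplus\cdots$. Then $Z_0\oplus F\cong P_0\oplus P_{-2}\oplus\cdots$ is free, and we add the complex $\mathrm{id}\colon F\to F$ in degrees $1$ and $0$.

(c) Given a finitely generated module and $m$, splice the terms of degree $\leq m$ of a finitely generated free resolution with a finite resolution of the next syzygy. This shows that the module lies in $\cP(H)$, respectively $\cQ(H)$. Now use (a).

(d) The summands of objects of $\cP(G)$ form a thick subcategory. It contains the generators of $\cT(G)$ by Recollection~\ref{rec-BG}(a). So $\cP(G)$ and $\cQ(G)$ are dense in $\cT(G)$, and the claim is Thomason's theorem on dense subcategories \cite[Theorem 2.1]{Tho}.
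\end{proof}

\begin{Thm}\label{thm-retract}
Let $k$ be regular and $G\in\LHF$. Let $0\to\Omega M\to F\to M\to0$ be exact, with $M$ of type $FP_\infty$ and $F$ finitely generated free. Then $M\oplus\Omega M$ has a finite resolution by finite permutation modules.
\end{Thm}

\begin{proof}
By Theorem~\ref{thm-generation}, both $M$ and $\Omega M$ lie in $\cT(G)$. We have $[M\oplus\Omega M]=[F]$ and $F\in\cP(G)$. Apply Proposition~\ref{prop-dense}(d) and (b).
\end{proof}

For groups that are virtually free of $p$-torsion, one can take copies of $M$ as the complement.

\begin{Prop}
Let $k$ be a field of characteristic $p$. Suppose that $G\in\LHF$ has a normal subgroup $\Gamma$ of finite index with no element of order $p$, and let $q$ be the $p$-part of the index. If $M$ is of type $FP_\infty$, then $M^{\oplus q}$ has a finite resolution by finite $\natural$-permutation modules.
\end{Prop}

\begin{proof}
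By \cite[\S16.1, Theorem 35]{Ser}, we have $q[k]=[P]-[P']$ in $G_0(k[G/\Gamma])$, with $P$ and $P'$ projective. Type $FP_\infty$ can be tested on a subgroup of finite index, so $M\otimes_k-$ is an exact functor from finite-dimensional $k[G/\Gamma]$-modules to $\modi(kG)$. It takes the regular module to $\ind_\Gamma^G\res^G_\Gamma M$, which is perfect by Corollary~\ref{cor-special}(b). Hence $q[M]$ is a difference of classes of perfect complexes, and Proposition~\ref{prop-dense} applies.
\end{proof}

\section{Assembly}\label{sec-assembly}

In this section $G$ is an arbitrary group. We make $\cT(G)$ functorial, filter it, and express the layers in terms of Weyl groups.

\begin{Cons}
For a $G$-set $X$, let $X_{hG}$ be its action groupoid and put $\D(X)=\Fun(X_{hG},\D(k))$. A map $f\colon X\to Y$ induces a restriction $f^*$ with a left adjoint $f_!$. We regard $\D(-)$ as a covariant functor through $f_!$. We have $\D(G/L)\simeq\D(kL)$, and for the projection attached to an inclusion of subgroups $f_!$ is induction. Pullbacks of $G$-sets give pullbacks of groupoids, so they satisfy base change. This is the Mackey formula.

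An \emph{$n$-orbit} is a transitive $G$-set whose stabilizers have finite order $n$. For an $n$-orbit $S\cong G/H$, let $\D^b(S)\subseteq\D(S)$ correspond to $\D^b(kH)$. Let $\cT_n(X)\subseteq\D(X)$ be the thick subcategory generated by all $f_!a$, where $f\colon S\to X$ is a map from an $m$-orbit with $m\leq n$ and $a\in\D^b(S)$. We obtain functors from $G$-sets to $\Catp$,
\[
0=\cT_0\subseteq\cT_1\subseteq\cdots\subseteq\cT_\infty=\textstyle\bigcup_n\cT_n,
\qquad\text{with}\quad\cT_\infty(G/L)\simeq\cT(L).
\]
Let $\cL_n(X)$ be the idempotent completion of $\cT_n(X)/\cT_{n-1}(X)$.

For a subgroup $H$ of order $n$ put $\Phi(H)=\cL_n(G/H)$. This is the idempotent completed quotient of $\D^b(kH)$ by the thick subcategory generated by modules induced from proper subgroups. The group $W_G(H)$ acts on it through the automorphisms of $G/H$.
\end{Cons}

Let $\cO_n(X)$ be the category of $n$-orbits over $X$. Every map between $n$-orbits is bijective, so this is a groupoid.

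\begin{Prop}\label{prop-layer}
The functors $f_!$ induce an equivalence in $\Catp$, natural in the $G$-set $X$,
\[
\theta\colon\colim_{(f\colon S\to X)\in\cO_n(X)}\cL_n(S)\xrightarrow{\ \sim\ }\cL_n(X).
\]
\end{Prop}

\begin{proof}
Write $\iota_f$ for the structure maps of the colimit. As thick subcategories, the source is generated by the objects $\iota_fa$ and the target by the objects $f_!a$, where $f\colon S\to X$ is in $\cO_n(X)$ and $a\in\D^b(S)$. Both are idempotent complete. It is therefore enough to show that $\theta$ is fully faithful on these generators. Fix such $f$ and $a$, and a second pair $g\colon S'\to X$ and $b\in\D^b(S')$.

\emph{The source.} After Ind-completion the colimit becomes the limit of the categories $\Ind\cL_n(S)$ over the same groupoid, and $\iota_f$ becomes left adjoint to evaluation at $f$. The formula for left Kan extensions shows that $\iota_gb$ has value $\bigoplus_uu_!b$ at $f$. Here $u$ runs over the isomorphisms $S'\to S$ over $X$. Since $a$ is compact, we are reduced to proving that
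\begin{equation}\label{eq-ff}
\bigoplus_u\hom_{\cL_n(S)}(a,u_!b)\longrightarrow\hom_{\cL_n(X)}(f_!a,g_!b)
\end{equation}
is an equivalence, where the $u$-th component is given by $f_!$ and $f_!u_!\simeq g_!$.

\emph{A right adjoint.} Note that $\cT_n(S)=\D^b(S)$. The functor $f_!\colon\Ind\cT_n(S)\to\Ind\cT_n(X)$ preserves compact objects, so its right adjoint $\rho$ preserves colimits. Let $h\colon T\to X$ be a map from an $m$-orbit with $m\leq n$, and let $c\in\D^b(T)$. Decompose $S\times_XT$ into orbits $Z_j$, with projections $p_j\colon Z_j\to S$ and $q_j\colon Z_j\to T$. The maps $f_!p_{j!}q_j^*c\simeq h_!q_{j!}q_j^*c\to h_!c$ are adjoint to a map
\begin{equation}\label{eq-mackey}
\bigoplus_jp_{j!}q_j^*c\longrightarrow\rho h_!c\qquad\text{in }\Ind\cT_n(S).
\end{equation}
We claim that it is an equivalence. Mapping an object $a'\in\D^b(S)$ into it gives
\[
\bigoplus_j\hom_{\D(S)}(a',p_{j!}q_j^*c)\longrightarrow\hom_{\D(X)}(f_!a',h_!c)\simeq\hom_{\D(S)}(a',f^*h_!c).
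\]
By base change, $f^*h_!c$ is the direct sum in $\D(S)$ of the complexes $p_{j!}q_j^*c$. These are uniformly bounded, so the claim follows from Recollection~\ref{rec-pc}.

\emph{The target.} If $m<n$, then all $Z_j$ have stabilizers of order less than $n$. So \eqref{eq-mackey} shows that $\rho$ takes $\Ind\cT_{n-1}(X)$ into $\Ind\cT_{n-1}(S)$. The functor $f_!$ respects these subcategories as well. Hence the adjunction descends to the quotients, which are $\Ind\cL_n(S)$ and $\Ind\cL_n(X)$ by \cite[Theorem 2.1]{Nee}. Write $\bar\rho$ for the induced right adjoint.

Now take $h=g$ and $c=b$ in \eqref{eq-mackey}. A summand dies in the quotient unless $Z_j$ is an $n$-orbit. In that case $p_j$ and $q_j$ are bijective, and $Z_j$ is the graph of the isomorphism $u=p_jq_j^{-1}$ over $X$. Each $u$ arises from exactly one $j$. We obtain $\bigoplus_uu_!b\simeq\bar\rho g_!b$, with $u$-th component adjoint to $f_!u_!b\simeq g_!b$. Mapping the compact object $a$ into this equivalence gives \eqref{eq-ff}.
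\end{proof}

\begin{Prop}\label{prop-assembly}
Suppose that $W_G(H)$ is a Farrell--Jones group for every subgroup $H$ of order $n$ with $\Phi(H)\neq0$. Then $K\cL_n\colon\Orb_G\to\Sp$ satisfies assembly.
\end{Prop}

\begin{proof}
Let $H$ run over representatives of the conjugacy classes of subgroups of order $n$, and abbreviate $W_H=W_G(H)$. For a $W_H$-set $Y$ put
\[
A_H(Y)=K\Big(\colim_{Y_{hW_H}}\Phi(H)\Big).
\]
On orbits this is the functor of Definition~\ref{def-FJ} for $\cC=\Phi(H)$. It preserves coproducts, so $A_H(Y)\simeq H^{W_H}(Y;A_H)$ naturally in $Y$.

Maps $G/H\to X$ correspond to points of $X^H$, so $\cO_n(X)\simeq\coprod_H(X^H)_{hW_H}$. Proposition~\ref{prop-layer} therefore gives an equivalence
\[
H^G(Z;K\cL_n)\simeq\bigoplus_HH^{W_H}(Z^H;A_H),
\]
natural in $Z\in\Orb_G$. Taking $H$-fixed points is a restriction of presheaves, so it preserves colimits. Hence the equivalence extends naturally to all $G$-spaces $Z$.

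Since $H$ is finite, a subgroup $L$ with $H\subseteq L\subseteq N_G(H)$ is virtually cyclic if and only if $L/H$ is. Thus $(\Evc G)^H\simeq\Evc W_H$. So the assembly map of $K\cL_n$ is the direct sum of the assembly maps of the $A_H$, and each of these is an equivalence by hypothesis.
\end{proof}

\begin{Thm}\label{thm-assembly}
\leavevmode
\begin{enumerate}
\item If $W_G(H)$ is a Farrell--Jones group for every finite subgroup $H$, then $K\cT_\infty$ satisfies assembly.
\item Let $k$ be a field of characteristic $p$. If $W_G(E)$ is a Farrell--Jones group for every non-trivial finite elementary abelian $p$-subgroup $E$, then the cofiber of $K\cT_1\to K\cT_\infty$ satisfies assembly.
\end{enumerate}
\end{Thm}

\begin{proof}
We have cofiber sequences $K\cT_{n-1}\to K\cT_n\to K\cL_n$, and $K\cT_\infty\simeq\colim_nK\cT_n$. So (a) follows from Proposition~\ref{prop-assembly}, applied for all $n\geq1$.

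For (b) we only need the layers with $n\geq2$. Let $H$ be finite. By Carlson's theorem \cite{Car}, the trivial $kH$-module is a summand of a finite-dimensional module that has a filtration with subquotients induced from elementary abelian $p$-subgroups. Tensoring with any finitely generated module shows that such induced modules generate $\D^b(kH)$ as a thick subcategory. Hence $\Phi(H)=0$ unless $H$ is an elementary abelian $p$-group, and Proposition~\ref{prop-assembly} applies again.
\end{proof}

\section{Finite permutation resolutions}\label{sec-res}

We now read off $K_0(\cT(G))$ from the assembly maps and prove the main theorem. Let $I(G)\subseteq K_0(\cT(G))$ be the subgroup generated by the classes $[\ind_H^GN]$, with $H$ finite and $N$ finitely generated.

\begin{Lem}\label{lem-vc}
Let $V$ be virtually cyclic.
\begin{enumerate}
\item The spectrum $K(\cT(V))$ is connective, and $K_0(\cT(V))=I(V)$.
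\item If $k$ is a field, then $K(kV)$ is connective.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) By Corollary~\ref{cor-special}(a), $\cT(V)$ is the bounded derived category of a Noetherian abelian category. Its negative $K$-groups vanish by \cite[Theorem 7]{Sch}. The second claim is Moody's theorem \cite{Moo}: for a Noetherian ring $k$ and a virtually polycyclic group $V$, the group $G_0(kV)$ is generated by induction from finite subgroups.

(b) First let $V$ be a finite group $F$ or a semidirect product $F\rtimes\Z$ with $F$ finite. The radical $J$ of $kF$ generates a nilpotent ideal of $kV$. The quotient is the semisimple ring $kF/J$ or a twisted Laurent polynomial ring over it, so it is regular Noetherian. Negative $K$-groups vanish for regular Noetherian rings and are unchanged by nilpotent ideals \cite[Chapter III]{Wei}. Thus $K(kV)$ is connective.

For general $V$, the result \cite[Theorem 0.3]{DKR} says that, for $j\leq0$, the group $K_j(kV)$ is $\pi_j$ of the colimit of the spectra $K(kV')$ over the orbits $V/V'$ with $V'$ finite-by-cyclic. These spectra are connective by the first case, and hence so is their colimit.
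\end{proof}

\begin{Thm}\label{thm-induction}
Let $G$ be any group.
\begin{enumerate}
\item Under the hypothesis of Theorem~\ref{thm-assembly}(a), we have $K_0(\cT(G))=I(G)$.
\item Under the hypothesis of Theorem~\ref{thm-assembly}(b), the group $K_0(\cT(G))$ is generated by $I(G)$ and the classes of finitely generated projective modules.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\alpha\colon\pi_0H^G(\Evc G;K\cT_\infty)\to K_0(\cT(G))$ be the assembly map in degree zero. By Lemma~\ref{lem-vc}(a) its source is $\pi_0$ of a colimit of connective spectra, so it is generated by the images of the groups $K_0(\cT(V))=I(V)$. Hence $\alpha$ has image in $I(G)$. In case (a) the map $\alpha$ is bijective, which proves the claim.

In case (b), let $C$ be the cofiber of $K\cT_1\to K\cT_\infty$. As $k$ is a field, $\cT_1(G/L)$ is the category of perfect complexes over $kL$. So $H^G(\Evc G;K\cT_1)$ is connective by Lemma~\ref{lem-vc}(b). The long exact sequence and Theorem~\ref{thm-assembly}(b) then give a surjection
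\[
\pi_0H^G(\Evc G;K\cT_\infty)\twoheadrightarrow\pi_0H^G(\Evc G;C)\cong\pi_0C(G/G).
\]
Thus for each $x\in K_0(\cT(G))$ there is $y$ such that $x-\alpha(y)$ vanishes in $\pi_0C(G/G)$. This difference comes from $K_0(kG)$.
\end{proof}

Together with Theorem~\ref{thm-generation}, part (a) proves Theorem~\ref{thmx-induction}. Part (b) gives the main result.

\begin{Thm}\label{thm-main}
Let $k$ be a field of characteristic $p$. Suppose that $W_G(E)$ is a Farrell--Jones group for every non-trivial finite elementary abelian $p$-subgroup $E$ of $G$. Then $\cQ(G)=\cT(G)$. If moreover $G\in\LHF$, then every $kG$-module of type $FP_\infty$ has a finite resolution by finite $\natural$-permutation modules.
\end{Thm}

\begin{proof}
For finite $H$ we have $\cQ(H)=\D^b(kH)$, by Recollection~\ref{rec-BG}(b) and Proposition~\ref{prop-dense}(c). So $\cQ(G)$ contains all modules $\ind_H^GN$ with $N$ finitely generated. It also contains the finitely generated projectives. By Theorem~\ref{thm-induction}(b), the map $K_0(\cQ(G))\to K_0(\cT(G))$ is onto. Hence $\cQ(G)=\cT(G)$ by Proposition~\ref{prop-dense}(d). The last claim follows from Theorem~\ref{thm-generation} and Proposition~\ref{prop-dense}(b).
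\end{proof}

With Example~\ref{ex-groups}, this completes the proof of Theorem~\ref{thmx-main}. It also shows that the idempotent completion in the proof of \cite[Corollary 8.6]{GP} is unnecessary for these groups. Write $\mathrm{perm}^{\mathrm{fin}}(G,k)^\natural$ for the category of finite $\natural$-permutation modules.

\begin{Cor}
Under the hypotheses of Theorem~\ref{thmx-main}, the canonical functor
\[
\mathbf K^b(\mathrm{perm}^{\mathrm{fin}}(G,k)^\natural)/\{\text{acyclic complexes}\}\longrightarrow\D^b(\modi(kG))
\]
is an equivalence of triangulated categories.
\end{Cor}

\begin{proof}
The target is $\cQ(G)$, so the functor is essentially surjective. Let $P$ and $Q$ be complexes in the source that vanish in degrees $\geq m$. As $P\in\cQ(G)$, Lemma~\ref{lem-lift} gives a quasi-isomorphism $s\colon P'\to P$ from a complex in the source that is projective in degrees $\leq m$. By the same lemma, every morphism $P\to Q$ in $\D(kG)$ becomes a chain map after composing with $s$, so the functor is full. Likewise, a chain map $P\to Q$ that vanishes in $\D(kG)$ becomes null-homotopic after composing with $s$, so the functor is faithful.
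\end{proof}

Over other rings, the problem reduces to finite subgroups.

\begin{Cor}
Let $k$ be regular and let $G$ be as in Theorem~\ref{thmx-induction}. Suppose that all finitely generated modules over finite subgroups of $G$ have finite resolutions by finite permutation modules. Then so do all $kG$-modules of type $FP_\infty$. The same holds for $\natural$-permutation modules.

In particular, if $k$ is a field of characteristic $p$ and all finite subgroups of $G$ are $p$-groups, then every module of type $FP_\infty$ has a finite resolution by finite permutation modules.
\end{Cor}

\begin{proof}
By Proposition~\ref{prop-dense}(c) and Theorem~\ref{thm-induction}(a), the classes of objects of $\cP(G)$, respectively $\cQ(G)$, generate $K_0(\cT(G))$. Conclude as in Theorem~\ref{thm-main}. The last claim follows from Recollection~\ref{rec-BG}(b).
\end{proof}

\begin{Rem}
Some restriction on the group is needed in Theorems~\ref{thmx-main} and~\ref{thmx-retract}. Thompson's group $F$ is torsion-free, and its trivial module is of type $FP_\infty$ and has infinite projective dimension \cite{BrG}. Regularity is needed in Theorem~\ref{thmx-retract} already for $G=1$.

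Theorem~\ref{thmx-main} fails if the field is replaced by a regular ring. Take $p$ odd, $G=C_p$ and $k=\Z_p[\zeta]$ with $\zeta$ a primitive $p$-th root of unity. By the Krull--Schmidt theorem, the finite $\natural$-permutation modules are sums of copies of $k$ and $kC_p$, so their characters are integer-valued. Hence they do not give a finite resolution of the rank one module on which a generator acts by $\zeta$.
\end{Rem}

\section{Nil groups}\label{sec-nil}

In this last section $k$ is a field of characteristic $p$. We show that removing the hypothesis on Weyl groups from Theorem~\ref{thmx-main} would itself be a theorem on the $K$-theory of group algebras.

\begin{Rec}
For a ring $R$, let $\Nil(R)$ be the exact category of pairs $(P,f)$, where $P$ is finitely generated projective and $f$ is a nilpotent endomorphism. The group $NK_1(R)=K_1(R[t])/K_1(R)$ is isomorphic to the quotient of $K_0(\Nil(R))$ by the classes $[P,0]$; see \cite[Section III.3]{Wei}. The Farrell--Jones conjecture predicts that $NK_1(k\Gamma)=0$ for torsion-free $\Gamma$.
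\end{Rec}

For a group $\Gamma$ put $G_n=\Gamma\times C_{p^n}$. For $m\geq n$ we inflate modules along the surjection $G_m\to G_n$ that matches chosen generators of the cyclic factors.

\begin{Thm}\label{thm-nil}
Let $\Gamma\in\LHF$ be torsion-free. The following are equivalent.
\begin{enumerate}
\item $NK_1(k\Gamma)=0$.
\item For every $n$, every $kG_n$-module of type $FP_\infty$ has a finite resolution by finite $\natural$-permutation modules after inflation to some $G_m$.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $R=k\Gamma$. Then $kG_n=R[x]/(x^{p^n})$, where $1+x$ is the chosen generator. Let $\Nil_n(R)\subseteq\Nil(R)$ consist of the pairs with $f^{p^n}=0$. These are the $kG_n$-modules that are finitely generated projective over $R$. They are of type $FP_\infty$, since $\Gamma$ has finite index in $G_n$. Every object and every short exact sequence of $\Nil(R)$ lies in some $\Nil_n(R)$, so $K_0(\Nil(R))=\colim_nK_0(\Nil_n(R))$.

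Assume (b). The finite subgroups of $G_m$ lie in $C_{p^m}$. So a finite $\natural$-permutation module $N$ is a summand of a finite sum of modules $R[x]/(x^{p^j})$. The functors $N\mapsto x^iN/x^{i+1}N$ are additive and take these modules to finitely generated free $R$-modules. Thus $N$ has a finite filtration in $\Nil(R)$ with subquotients of the form $(P,0)$, and its class in $NK_1(R)$ is zero.

Now let $(P,f)\in\Nil(R)$. By (b), for some $m$ it has a finite resolution by such modules $N$. This resolution splits over $R$, so it is exact in $\Nil(R)$. Hence $[P,f]=0$ in $NK_1(R)$.

Assume (a), and let $M$ be a $kG_n$-module of type $FP_\infty$. It has finite projective dimension over $R$, by Corollary~\ref{cor-special}(b). Truncating a resolution by finitely generated projective $kG_n$-modules gives a finite resolution of $M$ by objects of $\Nil_n(R)$. By (a), there is $m\geq n$ such that the classes of these objects in $K_0(\Nil_m(R))$ are combinations of classes $[P,0]$. So the class of the inflation of $M$ in $K_0(\cT(G_m))$ is also such a combination. Each $(P,0)$ lies in $\cQ(G_m)$: tensor $P$ over $k$ with the complexes that exhibit $k\in\cQ(C_{p^m})$. Now Proposition~\ref{prop-dense}(d) and (b) give the resolution.
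\end{proof}

\begin{Cor}\label{cor-nil}
Let $\Gamma$ have finite cohomological dimension. If \cite[Question 8.7]{GP} has a positive answer over $k$ for all the groups $\Gamma\times C_{p^n}$, then $NK_1(k\Gamma)=0$.
\end{Cor}

\begin{proof}
The group $\Gamma$ is torsion-free and has a finite-dimensional model for $E\Gamma$. This is also a model for $\underline{E}G_n$, so the question does concern $G_n$. Apply Theorem~\ref{thm-nil}.
\end{proof}

We know of no proof that $NK_1(k\Gamma)$ vanishes for all such $\Gamma$. Vogel \cite{Vog} has announced a vanishing theorem for Nil groups of rings that are regular in a generalized sense. We do not rely on it. The following example shows that a proof must use more about $k\Gamma$ than the finiteness of its global dimension.

\begin{Exa}
There is an $\mathbb F_p$-algebra $R$ of right global dimension at most $3$ with $NK_1(R)\neq0$.

Take $k=\mathbb F_p$. We consider countable $k$-linear additive categories $\cB$ with a \emph{trace}, that is, linear forms $\tau$ on the endomorphism algebras such that $\tau(uv)=\tau(vu)$. Start with the finitely generated free modules over $k[\epsilon]/(\epsilon^2)$, with a trace such that $\tau(\epsilon)=1$.

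Suppose given $X_3\xrightarrow{c}X_2\xrightarrow{b}X_1\xrightarrow{a}X_0$ with $bc=0$ and $ab=0$. Put
\[
M(X)=\cB(X,X_2)/c\,\cB(X,X_3),\qquad N(X)=\cB(X_1,X)/\cB(X_0,X)\,a.
\]
Adjoin an object $Y$ with $\Hom(X,Y)=M(X)$, $\Hom(Y,X)=N(X)$ and $\Hom(Y,Y)=k\oplus(M\otimes_\cB N)$, and then adjoin finite direct sums. Composition is given by $n\circ m=nbm$, which is well defined because $bc=0$ and $ab=0$, and by $m\circ n=m\otimes n$. The old category is a full subcategory of the new one. The trace extends by $\tau(1_Y)=0$ and $\tau(m\otimes n)=\tau(nbm)$. The classes of the identities of $X_1$ and $X_2$ give a factorization $b=b'b''$ through $Y$ with $ab'=0$ and $b''c=0$.

Repeating this countably often, we obtain a category $\cB$ with a trace in which every such triple has such a factorization. This says that every map from a finitely presented right $\cB$-module to the kernel of $\cB(-,a)$ factors through a representable module. By Lazard's criterion these kernels are flat. So finitely presented right $\cB$-modules, and hence all right $\cB$-modules, have flat dimension at most $2$.

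Let $R_0=\bigoplus_{X,X'}\cB(X,X')$, and let $R=k\oplus R_0$ be its unitalization. Every right $R$-module has a submodule that is a $\cB$-module, with quotient a sum of copies of $R/R_0$. The right module $R_0$ is projective. Thus $R$ has weak dimension at most $2$. Being countable, it has right global dimension at most $3$ by \cite{Jen}. Finally, $\tau$ extends to a trace on $R$, and $[P,f]\mapsto\tau(\operatorname{tr}f)$ is a homomorphism $NK_1(R)\to k$ that takes $[R,\epsilon]$ to $1$.
\end{Exa}

\begin{thebibliography}{BKW26}

\bibitem[BB20]{BB} P.~Balmer and D.~Benson, \emph{Resolutions by permutation modules}, Arch. Math. \textbf{115} (2020).

\bibitem[BG23]{BG} P.~Balmer and M.~Gallauer, \emph{Finite permutation resolutions}, Duke Math. J. \textbf{172} (2023). Numbering as in arXiv:2009.14091.

\bibitem[BLR08]{BLR} A.~Bartels, W.~L\"uck and H.~Reich, \emph{On the Farrell--Jones conjecture and its applications}, J. Topol. \textbf{1} (2008).

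\bibitem[BGT13]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013).

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BrG84]{BrG} K.~S. Brown and R.~Geoghegan, \emph{An infinite-dimensional torsion-free $FP_\infty$ group}, Invent. Math. \textbf{77} (1984).

\bibitem[BKW26]{BKW} U.~Bunke, D.~Kasprowski and C.~Winges, \emph{On the Farrell--Jones conjecture for localising invariants}, Adv. Math. \textbf{489} (2026), 110788. Numbering as in arXiv:2111.02490.

\bibitem[Car00]{Car} J.~F. Carlson, \emph{Cohomology and induction from elementary abelian $p$-subgroups}, Q. J. Math. \textbf{51} (2000).

\bibitem[DG26]{DG} G.~Dalezios and J.~O. G\'omez, \emph{The proper stable module category of a group algebra}, arXiv:2607.24178.

\bibitem[DKR11]{DKR} J.~F. Davis, Q.~Khan and A.~Ranicki, \emph{Algebraic $K$-theory over the infinite dihedral group: an algebraic approach}, Algebr. Geom. Topol. \textbf{11} (2011).

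\bibitem[GP26]{GP} J.~O. G\'omez and L.~Pol, \emph{Descent and finite permutation resolutions for discrete groups}, arXiv:2605.31384.

\bibitem[Jen66]{Jen} C.~U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966).

\bibitem[Ken24]{Ken24} G.~Kendall, \emph{The stable module category and model structures for hierarchically defined groups}, arXiv:2409.16094.

\bibitem[Ken25]{Ken25} G.~Kendall, \emph{The Balmer spectrum and telescope conjecture for infinite groups}, arXiv:2504.16602.

\bibitem[Kro93]{Kro} P.~H. Kropholler, \emph{On groups of type $(FP)_\infty$}, J. Pure Appl. Algebra \textbf{90} (1993).

\bibitem[L\"uc05]{Luc} W.~L\"uck, \emph{Survey on classifying spaces for families of subgroups}, Progr. Math. \textbf{248}, Birkh\"auser, 2005.

\bibitem[Moo89]{Moo} J.~A. Moody, \emph{Brauer induction for $G_0$ of certain infinite groups}, J. Algebra \textbf{122} (1989).

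\bibitem[Nee92]{Nee} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

\bibitem[Ont05]{Ont} P.~Ontaneda, \emph{Cocompact $\mathrm{CAT}(0)$ spaces are almost geodesically complete}, Topology \textbf{44} (2005).

\bibitem[Sch06]{Sch} M.~Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. \textbf{253} (2006).

\bibitem[Ser77]{Ser} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem[Tho97]{Tho} R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).

\bibitem[Vog25]{Vog} P.~Vogel, \emph{Regular exact categories and algebraic $K$-theory}, arXiv:2504.08488.

\bibitem[Wei13]{Wei} C.~Weibel, \emph{The $K$-book}, Amer. Math. Soc., 2013.

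\end{thebibliography}
\end{document}
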